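\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{Isomorphisms of Shephard groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the isomorphism problem for Shephard groups of large type whose generators have finite order: two such groups are isomorphic if and only if their diagrams differ by a sequence of twists. When the diagram is connected, has at least three vertices and has no cut vertex, we also compute the outer automorphism group up to finite index.
\end{abstract}

\maketitle

\section{Introduction}

A {\it Shephard diagram} is a finite simplicial graph $\Gamma$, with vertex set $S$, in which each vertex $s$ carries an integer $p_s\geq 2$ and each edge $e=\{s,t\}$ carries an integer $m_e\geq 2$. We require $p_s=p_t$ whenever $m_e$ is odd. The associated {\it Shephard group} is
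$$G(\Gamma)=\bigl\langle\, S \ \big|\ s^{p_s}=1 \ \ (s\in S),\quad \underbrace{sts\cdots}_{m_e}=\underbrace{tst\cdots}_{m_e} \ \ (e=\{s,t\})\,\bigr\rangle .$$
If every $p_s$ equals 2 this is a Coxeter group, and if the power relations are omitted it is an Artin group. The symmetry groups of regular complex polytopes are Shephard groups \cite{Cox}. We write $G_e$ for the Shephard group of the single edge $e$, and we say that $\Gamma$ is of {\it large type} if $m_e\geq 3$ for all $e$. Isomorphisms of diagrams are required to preserve both kinds of labels.

Different diagrams can define the same group. Suppose that $\Gamma=\Gamma_1\cup\Gamma_2$, where the subgraphs $\Gamma_1$ and $\Gamma_2$ meet exactly in an edge $e=\{s,t\}$ with odd label. The {\it twist} of $\Gamma$ along $e$ is the diagram obtained by gluing $\Gamma_2$ back to $\Gamma_1$ with $s$ and $t$ interchanged (compare \cite{BMMN}). Conjugation by the element $\Delta=sts\cdots$ of length $m_e$ interchanges $s$ and $t$. Fixing the generators in $\Gamma_1$ and conjugating those in $\Gamma_2$ by $\Delta$ therefore gives an isomorphism between the groups of the two diagrams. Two diagrams are {\it twist equivalent} if they become isomorphic after finitely many twists.

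Our main result is that in large type this is the only ambiguity.

\begin{theorem}\label{main}
Let $\Gamma$ and $\Gamma'$ be Shephard diagrams of large type. Then $G(\Gamma)\cong G(\Gamma')$ if and only if $\Gamma$ and $\Gamma'$ are twist equivalent.
\end{theorem}

The diagrams may contain triangles, including those labeled $(3,3,3)$, and the groups $G_e$ may be finite or infinite. A twist preserves the lists of vertex and edge labels, so each twist equivalence class is finite and can be enumerated. This gives

\begin{corollary}
The isomorphism problem is solvable for Shephard groups given by diagrams of large type.
\end{corollary}

The proof also describes automorphisms. Call $\Gamma$ {\it $2$-connected} if it is connected, has at least three vertices, and has no cut vertex. For an edge $e=\{s,t\}$, let $n_e$ be the number of components of $\Gamma\setminus\{s,t\}$. Conjugating the generators in one of these components by a central element of $G_e$, and fixing all other generators, defines an automorphism of $G(\Gamma)$, which we call a {\it Dehn twist}.

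\begin{theorem}\label{out}
Let $\Gamma$ be a $2$-connected Shephard diagram of large type. Then the Dehn twists generate a subgroup of finite index in ${\rm Out}(G(\Gamma))$, and this subgroup is isomorphic to
$$\prod_{e} Z(G_e)^{\,n_e-1}.$$
\end{theorem}

The center $Z(G_e)$ is finite or infinite cyclic, according to the labels. From Section 2 we obtain

\begin{corollary}
For such a diagram, ${\rm Out}(G(\Gamma))$ is virtually free abelian of rank $\sum (n_e-1)$, the sum being over the edges $e=\{s,t\}$ with $1/p_s+1/p_t+2/m_e\leq 1$.
\end{corollary}

Let us place these statements among earlier results. For Coxeter groups of large type, Theorem \ref{main} is due to M\"uhlherr and Weidmann \cite{MW}, and Fioravanti \cite{Fi} has recently solved the isomorphism problem for all Coxeter groups. For even Coxeter groups, Theorem \ref{out} corresponds to Corollary 1.3 of Bahls \cite{Ba}. For Artin groups of large type the analogue of Theorem \ref{main} was proved by Crisp \cite{Cr} for connected triangle-free diagrams, and by Vaskou \cite{Va} in general. These results do not apply when some $p_s$ is finite and greater than 2, and we know of no earlier classification in that case. The geometry that we use was developed by Goldman \cite{Go1}, \cite{Go2}, on the model of the Deligne complex of Charney and Davis \cite{CD}.

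Two techniques in the proof are borrowed. The comparison of conjugating elements of circuits across separating edges is used for Coxeter groups in \cite{Ba}. The recognition of short circuits in an incidence graph of fixed sets goes back to \cite{Cr} (see also \cite{HOV}). We recognize circuits by means of a filtration of the first homology of that graph, and a parity argument then disposes of the flat regions caused by $(3,3,3)$ triangles.

We do not treat edges labeled 2 or generators of infinite order.

\section{Edge subgroups and standard trees}

From now on all diagrams are of large type. Until Section 6 they are also connected and have at least one edge.

Fix an edge $e=\{s,t\}$, and put $m=m_e$, $p=p_s$, $q=p_t$. The element
$$z=(st)^{m/2}\ \ (m \text{ even}),\qquad z=(st)^m=\Delta^2\ \ (m\text{ odd})$$
is central in $G_e$. Let $L_e$ be the bipartite graph whose vertices are the cosets $g\langle s\rangle$ and $g\langle t\rangle$, with an edge joining these two cosets for each $g\in G_e$. We quote the following facts. Parts a and b are due to Goldman \cite{Go2} (see \cite{Go1} for the finite groups), and part c can be found in \cite{Cox}.

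\begin{proposition}\label{quoted}
a. The elements $s$ and $t$ have orders $p$ and $q$ in $G_e$, and $L_e$ has no circuit of length less than $2m$.

b. If $1/p+1/q+2/m\leq 1$, then $z$ has infinite order.

c. Otherwise $G_e$ is finite, and it acts faithfully on $\mathbb C^2$ in such a way that $\langle s\rangle$ and $\langle t\rangle$ are the pointwise stabilizers of two complex lines. It is dihedral of order $2m$ if $p=q=2$, and it is $Z_r\wr Z_2$ if $m=4$ and $\{p,q\}=\{r,2\}$ with $r\geq 3$. The twelve remaining choices of labels give groups of orders $24$, $48$, $72$, $96$, $144$, $192$, $288$, $360$, $600$, $720$, $1200$ and $1800$.
\end{proposition}

\begin{lemma}\label{dihedral}
a. The group $G_e$ is nonabelian. Its subgroups $\langle s\rangle$ and $\langle t\rangle$ are conjugate if and only if $m$ is odd.

b. Two subgroups of $G_e$, each conjugate to $\langle s\rangle$ or $\langle t\rangle$, are equal if they intersect nontrivially.

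c. The isomorphism type of $G_e$ determines $m$ and the unordered pair $\{p,q\}$.
\end{lemma}

\begin{proof}
The relation $st=ts$ would give a circuit of length 4 in $L_e$. For odd $m$ the element $\Delta$ conjugates $s$ to $t$, and for even $m$ the abelianization is $Z_p\times Z_q$. This proves a.

Let $\bar G_e=G_e/\langle z\rangle$. For even $m$, the presentation shows that $\bar G_e$ is the orientation-preserving $(p,q,m/2)$ triangle group, with rotation subgroups generated by $s$, $t$ and $st$. For odd $m=2k+1$, the braid relation can be written $\Delta^2=(st)^m$, with $s=(st)^{-k}\Delta$. As $k$ is prime to $m$, the group $\bar G_e$ is the $(p,2,m)$ triangle group, with rotation subgroups generated by $s$, $\Delta$ and $st$.

Suppose that $1/p+1/q+2/m\leq1$. Then $\bar G_e$ is a Euclidean or hyperbolic triangle group. It has trivial center, so $Z(G_e)=\langle z\rangle$. Its maximal finite subgroups are the conjugates of the three rotation subgroups, and distinct ones intersect trivially. The preimages in $G_e$ of the rotation subgroups are $\langle s\rangle\times\langle z\rangle$, $\langle t\rangle\times\langle z\rangle$ and $\langle st\rangle$ if $m$ is even, and $\langle s\rangle\times\langle z\rangle$, $\langle\Delta\rangle$ and $\langle st\rangle$ if $m$ is odd. The groups $\langle st\rangle$ and $\langle\Delta\rangle$ are infinite cyclic. Hence the maximal finite subgroups of $G_e$ are the conjugates of $\langle s\rangle$ and $\langle t\rangle$, and distinct ones intersect trivially. This gives b. The conjugacy classes of these subgroups determine $\{p,q\}$ and the parity of $m$. The orders of the three rotation subgroups of $G_e/Z(G_e)$ then determine $m$.

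Suppose that $G_e$ is finite. Then b holds because a nontrivial element of $G_e$ fixes at most one line pointwise. In the twelve exceptional cases $\bar G_e$ is $A_4$, $S_4$ or $A_5$, so $G_e$ has no abelian subgroup of index 2, whereas the groups in the two infinite families do. The center of $Z_r\wr Z_2$ has order $r\geq3$, and that of a nonabelian dihedral group has order at most 2. Within each of the three classes the order of $G_e$ determines the labels.
\end{proof}

We now recall the complex on which $G=G(\Gamma)$ acts. Let $K$ be the cone over the barycentric subdivision of $\Gamma$. The cone point has {\it type} 0, the vertices of $\Gamma$ have type 1, and the midpoints of edges have type 2. We denote the midpoint of $e$ by $e$ as well. Assigning to these vertices the groups $1$, $\langle s\rangle$ and $G_e$ gives a simple complex of groups with fundamental group $G$.

Make each triangle of $K$ a Euclidean right triangle, with angle $\pi/2$ at its vertex $s$, angle $\pi/2m_e$ at its vertex $e$, and length 1 for the side joining $s$ to the cone point. Put
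$$w(e)=\pi-\pi/m_e,\qquad\text{so that}\qquad 2\pi/3\leq w(e)<\pi .$$
In the local developments the links of the vertices are as follows.

\vskip 2mm
\noindent Type 0: the graph $\Gamma$, with each edge $e$ of length $w(e)$.

\noindent Type 1: a complete bipartite graph, with edges of length $\pi/2$.

\noindent Type 2: the graph $L_e$, with edges of length $\pi/m_e$.
\vskip 2mm

\noindent None of these links has a circuit shorter than $2\pi$. By \cite[II.12.28]{BH} the local groups embed in $G$, and the development $X$ is a CAT(0) complex on which $G$ acts with strict fundamental domain $K$. This is the complex of \cite{Go2}. Every element of $G$ acts as an elliptic or hyperbolic isometry \cite{Br}.

The translates $gK$ are called {\it chambers}. The conjugates of the groups $\langle s\rangle$ are {\it vertex subgroups}, and those of the groups $G_e$ are {\it edge subgroups}. Let $Y\subset X$ be the graph spanned by the vertices of types 1 and 2. Points outside $Y$ have trivial stabilizer, and the stabilizer of an edge of $Y$ is a vertex subgroup. If $v=ge$, we write $w(v)=w(e)$ and $m(v)=m_e$. We identify the link of $v$ with $L_e$; its vertices are the type 1 neighbors of $v$, and its edges are the chambers containing $v$.

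Let $C$ be a vertex subgroup and let $1\neq g\in C$. The fixed set of $g$ is a convex subcomplex of $X$ contained in $Y$, so it is a tree. By Lemma \ref{dihedral}b, adjacent edges of this tree have the same stabilizer. Thus every edge of it has stabilizer $C$, and the tree depends only on $C$. We call it the {\it standard tree} $T_C$, and we write $T_s$ for $T_{\langle s\rangle}$. Convexity has three consequences that we shall use often:

\vskip 2mm
\noindent (T1) Each edge of $Y$ lies in exactly one standard tree.

\noindent (T2) Two distinct standard trees have at most one point in common, and such a point is a vertex of type 2.

\noindent (T3) Two distinct neighbors of a type 2 vertex $v$ which lie in one standard tree are at distance at least $\pi$ in the link of $v$, and so at least $m(v)\geq 3$ edges apart.
\vskip 2mm

Call a standard tree {\it long} if it contains at least two vertices of type 2. For example, $T_s$ is long if $s$ has degree at least 2.

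\begin{lemma}\label{intrinsic}
Let $\phi:G(\Gamma)\to G(\Gamma')$ be an isomorphism. Then $\phi$ induces a bijection between the edge subgroups of the two groups, and a bijection between their vertex subgroups with long trees.
\end{lemma}

\begin{proof}
Let $\mathcal F$ consist of the finite subgroups of $G$, together with the subgroups which are generated by torsion elements and contain a central element of infinite order. Every edge subgroup belongs to $\mathcal F$.

We claim that every $H\in\mathcal F$ fixes a point of $X$. This is standard if $H$ is finite, so let $h\in H$ be central of infinite order. If $h$ were hyperbolic, translation along its axes would define a homomorphism $H\to\mathbb R$ which does not vanish on $h$ \cite[II.6.8]{BH}. This is impossible, since $H$ is generated by torsion elements. So $h$ is elliptic. Only vertices of type 2 can have infinite stabilizers, so the convex set fixed by $h$ is a single vertex, and $H$ fixes it.

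Thus every member of $\mathcal F$ lies in an edge subgroup. An edge subgroup is nonabelian, so it fixes just one point, and it is contained in no other edge subgroup. The edge subgroups are therefore the maximal members of $\mathcal F$, a description preserved by $\phi$.

Suppose that the stabilizers of distinct type 2 vertices $v$ and $v'$ have nontrivial intersection $H$. Then $H$ fixes the geodesic $[v,v']$, so it lies in a vertex subgroup $C$. Since a nontrivial element of $H$ has fixed set $T_C$, we have $v,v'\in T_C$, and so $H=C$. It follows that the vertex subgroups with long trees are exactly the nontrivial intersections of two distinct edge subgroups.
\end{proof}

For the next three sections we fix an isomorphism $\phi:G(\Gamma)\to G(\Gamma')$, and use primes for objects belonging to $\Gamma'$. By Lemma \ref{intrinsic}, $\phi$ carries type 2 vertices and long trees of $X$ bijectively to those of $X'$, equivariantly and preserving incidence. Passing to orbits, we obtain a bijection $e\mapsto e'$ between the edges of $\Gamma$ and those of $\Gamma'$. By Lemma \ref{dihedral}c we have $m_e=m_{e'}$, so $\phi$ preserves $w$.

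\section{Circuits with a single conjugating element}

All chains in this section and the next have coefficients in $Z_2$. By a circuit we mean an embedded cycle.

A {\it polygon} $P$ is a cyclic sequence $v_1,T_1,\dots,v_k,T_k$, in which the {\it corners} $v_i$ are type 2 vertices, and $T_i$ is a long tree containing $v_i$ and $v_{i+1}$. Its {\it sides} are the geodesics $[v_i,v_{i+1}]\subset T_i$. Their sum is a 1-cycle $[P]$ in $Y$. The {\it weight} of $P$ is
$$a(P)=\sum_{i=1}^k w(v_i)-2\pi .$$
Let $M_\lambda$ be the span of the cycles $[P]$ with $a(P)<\lambda$. We call $P$ {\it essential} if $[P]\notin M_{a(P)}$.

A 1-chain in a tree is determined by its boundary. So by (T1), a sum of cycles $[P]$ vanishes if and only if, for each long tree $T$ and each type 2 vertex $v\in T$, an even number of the sides assigned to $T$ end at $v$ (counted with multiplicity). This condition involves only incidence. Consequently $\phi$, which takes polygons to polygons of the same weight, takes essential polygons to essential polygons.

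A closed path $c$ in $\Gamma$ without backtracking defines a polygon in $K$. Its corners are the edges of $c$, and its trees are the $T_s$ for the vertices $s$ of $c$. We use the same letter for this polygon. Since $c$ has at least three edges, $a(c)\geq0$, with equality only if $c$ is a $(3,3,3)$ triangle. If $c$ is a circuit and $g\in G$, we call $gc$ a {\it chamber circuit}.

\begin{lemma}\label{embedded}
An essential polygon has distinct corners and distinct trees, and its sides form a circuit in $Y$.
\end{lemma}

\begin{proof}
If a corner or a tree is repeated, we may cut $P$ there and write $[P]$ as the sum of the cycles of two polygons with fewer corners, both of which are lighter. So corners and trees are distinct. Since $[P]\neq0$, it follows from (T2) that $k\geq3$, and that consecutive sides meet only at their common corner.

Suppose that two nonconsecutive sides meet. They meet at a type 2 vertex $u$, which cuts $P$ into two polygons. Each of these gains the corner $u$ and loses at least two corners of $P$. As $w(u)<\pi<4\pi/3$, both are lighter than $P$, a contradiction.
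\end{proof}

Let $P$ be essential. Since $X$ is simply connected, the sides of $P$ bound a van Kampen diagram $D\to X$, and we choose one with the fewest triangles. It is a disk by Lemma \ref{embedded}, and it is reduced, so the link of each vertex of $D$ maps to a path without backtracking \cite{LS}. Give $D$ the types and angles of $X'$ or $X$, as appropriate. The vertices of type 0 lie in the interior of $D$. Their links map to polygons $Q_1,\dots,Q_r$, each a translate of a closed path in $\Gamma$ without backtracking. Every triangle has exactly one vertex of type 0, so
\begin{equation}\label{sum}
[P]=[Q_1]+\cdots+[Q_r].
\end{equation}

The angle sum at the $i$th vertex of type 0 is $2\pi+a(Q_i)$. At the other vertices of $D$ we have the following lower bounds.

\vskip 2mm
\noindent (A1) At an interior vertex of type 1 or 2 the angle sum is at least $2\pi$.

\noindent (A2) At a boundary vertex which is not a corner it is at least $\pi$, because the sides are geodesics.

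\noindent (A3) At a corner $v$ it is at least $\pi/m(v)$, because the two sides leave $v$ through distinct vertices of its link.
\vskip 2mm

\noindent The Gauss--Bonnet formula now gives $2\pi\leq \sum_j w(v_j)-\sum_i a(Q_i)$, that is,
\begin{equation}\label{gb}
a(Q_1)+\cdots+a(Q_r)\leq a(P).
\end{equation}
If equality holds in \eqref{gb}, then it holds in every instance of (A1), (A2) and (A3).

\begin{lemma}\label{span}
The space $M_\lambda$ is spanned by the chamber circuits of weight less than $\lambda$. A chamber circuit $gc$ is essential if and only if $c$ is not a sum of lighter circuits of $\Gamma$.
\end{lemma}

\begin{proof}
Only finitely many weights lie below $\lambda$, so by induction $M_\lambda$ is spanned by essential polygons $P$ with $a(P)<\lambda$. Apply \eqref{sum} and \eqref{gb} to such a $P$. Each $Q_i$ has weight at most $a(P)$, and $[Q_i]$ is a sum of chamber circuits which use only corners of $Q_i$. This proves the first statement.

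If $c$ is a sum of lighter circuits, then so is $gc$. Conversely, if $gc$ is not essential, then it is a sum of lighter chamber circuits, and we may project this relation from $Y$ to $\Gamma$.
\end{proof}

Thus the essential circuits of $\Gamma$ span its cycle space, and every $(3,3,3)$ triangle is essential. An essential circuit has no chord, since a chord cuts a circuit into two lighter ones.

\begin{lemma}\label{tight}
Let $P$ be essential and let $D$ be as above. Then equality holds in every instance of {\rm (A1)}, {\rm (A2)} and {\rm (A3)}. Every $Q_i$ is an essential chamber circuit, and all but at most one of them are $(3,3,3)$ triangles.
\end{lemma}

\begin{proof}
By \eqref{sum}, some $[Q_i]$, say $[Q_1]$, lies outside $M_{a(P)}$. Hence $a(Q_1)\geq a(P)$. All the $a(Q_i)$ are nonnegative, so \eqref{gb} is an equality, $a(Q_1)=a(P)$, and $a(Q_i)=0$ for $i>1$. Therefore $Q_1$ is essential, and it is a chamber circuit by Lemma \ref{embedded}. The other $Q_i$ are $(3,3,3)$ triangles.
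\end{proof}

In particular, the two sides at a corner of an essential polygon leave that corner through adjacent vertices of its link. We use this, for $\phi^{-1}$, in the main step of the proof.

\begin{proposition}\label{circuit}
If $c$ is an essential circuit of $\Gamma$, then the polygon $\phi(c)$ is an essential chamber circuit in $X'$.
\end{proposition}

\begin{proof}
The polygon $P=\phi(c)$ is essential. Let $D$ be a minimal diagram for it. We first show that no side of $P$ has a type 2 vertex in its interior.

Suppose that $v$ is such a vertex, and put $m=m(v)$. The angle sum of $D$ at $v$ is $\pi$, so the link of $v$ in $D$ is a path
$$u_0,\ o_1,\ u_1,\ \dots,\ o_m,\ u_m ,$$
where the $u_j$ have type 1 and the $o_j$ have type 0. The $o_j$ are distinct, because the link of each one maps to a circuit. Since $m\geq3$, at least one of these circuits is a $(3,3,3)$ triangle, and so $m=3$.

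The angle sum at $u_j$ is $2\pi$ or $\pi$, according as $u_j$ is interior or on the boundary. In both cases exactly two edges of $D$ join $u_j$ to vertices of type 2. One leads to $v$; let the other lead to $x_j$. Then $x_0$ and $x_3$ are the type 2 vertices which precede and follow $v$ on the given side. For $j=1,2,3$, the link of $o_j$ is an essential chamber circuit in which $x_{j-1},v,x_j$ are consecutive corners.

Now apply $\phi^{-1}$. Let $d_j$ be the first type 1 vertex on the geodesic from $\phi^{-1}(v)$ to $\phi^{-1}(x_j)$. The preimages of the three circuits are essential polygons, so by Lemma \ref{tight} the vertices $d_{j-1}$ and $d_j$ are adjacent in the link of $\phi^{-1}(v)$. This link is bipartite. Hence $d_0\neq d_3$.

Let $y_0,\dots,y_l$ be all the type 2 vertices of the given side, in order, so that $l\geq2$. Their preimages lie in a single standard tree of $X$. By what we have just shown, the concatenation of the geodesics $[\phi^{-1}(y_{i-1}),\phi^{-1}(y_i)]$ does not backtrack at any $\phi^{-1}(y_i)$ with $0<i<l$. It is therefore the geodesic from $\phi^{-1}(y_0)$ to $\phi^{-1}(y_l)$. But this geodesic is a side of $c$, and has no type 2 vertex in its interior. This is a contradiction.

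The boundary of $D$ thus alternates between corners and vertices of type 1. By Lemma \ref{tight}, each boundary vertex lies in exactly two triangles, and these share their vertex of type 0. Going around the boundary, we see that all boundary edges lie in triangles with one and the same vertex of type 0. So $P$ is a chamber circuit.
\end{proof}

We may therefore write $\phi(c)=g_c\,c'$, where $g_c\in G(\Gamma')$ and $c'$ is an essential circuit of $\Gamma'$. The edges of $c'$ are the edges $e'$ with $e\subset c$, in the same cyclic order. Let $\theta_c:c\to c'$ be the graph isomorphism which sends each $e$ to $e'$. Then
\begin{equation}\label{conj}
\phi(\langle s\rangle)=g_c\langle\theta_c(s)\rangle g_c^{-1},\qquad \phi(G_e)=g_c\,G_{e'}\,g_c^{-1}
\end{equation}
for all vertices $s$ and edges $e$ of $c$. The {\it conjugating element} $g_c$ is unique, since the two sides at any corner determine an edge of its link, and hence a chamber. Applying the proposition to $\phi^{-1}$, we see that $c\mapsto c'$ is a bijection between the essential circuits of the two diagrams.

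\section{Conjugating elements for circuits which share an edge}

Let $c$ and $d$ be essential circuits containing an edge $e=\{s,t\}$. The chambers $g_cK'$ and $g_dK'$ both contain the vertex $\phi(e)$, so
\begin{equation}\label{ratio}
g_c^{-1}g_d\in G_{e'} .
\end{equation}
We will show that this ratio is trivial unless $e$ separates $c$ from $d$.

A {\it fan} at $s$ is a sequence $f_1,\dots,f_r$ ($r\geq1$) of edges of $\Gamma$ containing $s$, in which any two consecutive edges lie on a common essential circuit. By the {\it second edge} of $c$ at $s$ we mean the edge of $c$, other than $e$, which contains $s$.

\begin{lemma}\label{fan}
If the second edges of $c$ and $d$ at $s$ are joined by a fan which does not use $e$, then $g_c=g_d$.
\end{lemma}

\begin{proof}
Let $f_1,\dots,f_r$ be the fan, and let $T=\phi(T_s)$. The polygons $\phi(c)$ and $\phi(d)$ each have a side in $T$. Let $u_c$ and $u_d$ be the type 1 vertices of these sides; both are adjacent to $\phi(e)$. Moreover $u_c$ is adjacent to $\phi(f_1)$, and $u_d$ is adjacent to $\phi(f_r)$. By Proposition \ref{circuit}, the vertices $\phi(f_i)$ and $\phi(f_{i+1})$ are joined in $T$ by a path with no other vertex of type 2. So there is a path in $T$ from $u_c$ to $u_d$ which avoids $\phi(e)$. Since $T$ is a tree, $u_c=u_d$.

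The other sides of $\phi(c)$ and $\phi(d)$ at the corner $\phi(e)$ both lie in $\phi(T_t)$. Their type 1 vertices are both adjacent to $u_c$ in the link of $\phi(e)$, so they coincide by (T3). The two polygons therefore determine the same edge of this link, and $g_c=g_d$.
\end{proof}

\begin{proposition}\label{component}
If $c\setminus\{s,t\}$ and $d\setminus\{s,t\}$ lie in the same component of $\Gamma\setminus\{s,t\}$, then $g_c=g_d$.
\end{proposition}

\begin{proof}
Call an essential circuit $b$ {\it good} if it contains $e$ and $g_b=g_c$. Let $A_s$ be the set of edges at $s$ which are joined, by a fan not using $e$, to the second edge at $s$ of a good circuit. Define $A_t$ in the same way.

An essential circuit which does not contain $e$ has either no edges or two edges in $A_s$. By Lemma \ref{fan}, one which contains $e$ has one edge in $A_s$ if it is good, and none otherwise. The same statements hold for $A_t$. Since essential circuits span the cycle space, every cycle $\gamma$ in $\Gamma$ satisfies
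$$|\gamma\cap A_s|\equiv|\gamma\cap A_t| \pmod 2 .$$

Let $f_c$ and $f_d$ be the second edges of $c$ and $d$ at $s$. We have $f_c\in A_s$, and we must show that $f_d\in A_s$. Assume that $f_c\neq f_d$. By hypothesis, these two edges can be completed to a circuit $\gamma$ by a path in $\Gamma\setminus\{s,t\}$. This circuit avoids $t$, so $|\gamma\cap A_s|$ is even. Its only edges at $s$ are $f_c$ and $f_d$. Hence $f_d\in A_s$, and $d$ is good.
\end{proof}

Say that $c$ and $d$ {\it agree on} $e$ if $\theta_c$ and $\theta_d$ induce the same bijection between the endpoints of $e$ and those of $e'$. They agree if $g_c=g_d$, by \eqref{conj} and (T3). They also agree if $m_e$ is even. Indeed, by \eqref{conj} and \eqref{ratio} the groups $\langle\theta_c(s)\rangle$ and $\langle\theta_d(s)\rangle$ are conjugate in $G_{e'}$, and Lemma \ref{dihedral}a applies.

\begin{corollary}\label{agree}
After replacing $\Gamma$ by a twist equivalent diagram, and $\phi$ by the resulting isomorphism, we may assume that any two essential circuits agree on every edge that they share.
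\end{corollary}

\begin{proof}
Suppose that the essential circuits through $e=\{s,t\}$ do not all agree on $e$. Then $m_e$ is odd. These circuits fall into two classes, according to the bijection that they induce. By Proposition \ref{component}, no component of $\Gamma\setminus\{s,t\}$ meets circuits of both classes. Let $\Gamma_2$ be the full subgraph on $s$, $t$ and the components which meet circuits of the second class. Let $\Gamma_1$ be the full subgraph on $s$, $t$ and the remaining components. Twist $\Gamma$ along $e$, using this decomposition.

The isomorphism given by the twist takes each edge subgroup to a conjugate of the corresponding edge subgroup. So the bijection between edges is unchanged, and the essential circuits of the new diagram have the same edge sets as before. Having no chords, each of them lies in $\Gamma_1$ or in $\Gamma_2$. The maps $\theta_c$ are determined by the bijection between edges, so they too are unchanged when viewed on $\Gamma_1$ and on $\Gamma_2$. In the new gluing the two classes agree on $e$. All essential circuits through any other edge lie in the same $\Gamma_i$, so agreement on that edge is not affected. The number of edges on which there is disagreement has decreased, and we conclude by induction.
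\end{proof}

\section{Blocks and the structure of an isomorphism}

The {\it blocks} of $\Gamma$ are its maximal $2$-connected subgraphs, together with its bridges (the edges lying on no circuit). Two distinct edges lie in the same block if and only if they lie on a common circuit. An {\it odd class} is the vertex set of a component of the graph obtained from $\Gamma$ by deleting the edges with even labels. The abelianization of $G(\Gamma)$ is the product of one cyclic group of order $p_s$ for each odd class. It follows that $\langle s\rangle$ and $\langle t\rangle$ are conjugate if and only if $s$ and $t$ lie in the same odd class.

\begin{lemma}\label{joined}
Two edges which contain a vertex $s$ and lie in the same block are joined by a fan at $s$.
\end{lemma}

\begin{proof}
Let $f_1\neq f_2$ be the edges, and let $A$ be the set of edges joined to $f_1$ by a fan at $s$. Every essential circuit has an even number of edges in $A$, and hence so does every circuit. A circuit through $f_1$ and $f_2$ has no other edge at $s$, so $f_2\in A$.
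\end{proof}

An embedded path between two vertices of a block stays in that block. So if a block $B$ meets an odd class $O$, then $B\cap O$ is a single odd class of the diagram $B$. Choose a {\it base vertex} in each nonempty intersection $B\cap O$. Let $\Gamma_0$ be the diagram obtained from the disjoint union of the blocks by identifying, for each $O$, all the base vertices chosen in $O$.

\begin{lemma}\label{normal}
The diagrams $\Gamma$ and $\Gamma_0$ are twist equivalent.
\end{lemma}

\begin{proof}
Suppose that a diagram is the union of subgraphs $\Lambda_1$ and $\Lambda_2$ which meet only in a vertex $s$, and that $e=\{s,t\}$ is an edge of $\Lambda_1$ with odd label. The twist defined by $\Lambda_1$ and $\Lambda_2\cup e$ detaches $\Lambda_2$ from $s$ and attaches it at $t$. Call such a twist a {\it slide}. A slide changes neither the blocks nor the way in which their vertices are distributed among the odd classes.

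We show by induction on the number of blocks that slides take $\Gamma$ to $\Gamma_0$. If there is more than one block, write $\Gamma=\Lambda\cup B$, where the block $B$ meets the union $\Lambda$ of the other blocks in a single vertex $s$. Let $O$ be the odd class of $s$. By induction, slides take $\Lambda$ to $\Lambda_0$. They extend to slides of $\Gamma$ if we carry $B$ along with its point of attachment, which remains in $O$. Now slide $B$ along a path of odd edges in $\Lambda_0$ to the base vertex of $O$. Finally, slide $\Lambda_0$ along a path of odd edges in $B$ from $s$ to the base vertex of $B\cap O$. The result is $\Gamma_0$.
\end{proof}

We can now prove Theorem \ref{main} for connected diagrams with at least one edge.

\begin{proof}
Twist equivalent diagrams define isomorphic groups, as we saw in Section 1. Conversely, let $\phi$ be given. The two diagrams have the same number of edges. If this number is 1, then Lemma \ref{dihedral}c completes the proof, so we assume that it is at least 2. We also assume the conclusion of Corollary \ref{agree}.

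The bridges are the edges which lie on no essential circuit. By Lemma \ref{joined}, the other blocks are the classes of the equivalence relation on edges generated by lying on a common essential circuit. Hence $e\mapsto e'$ induces a bijection $B\mapsto B'$ between blocks. For each $B$ we construct an isomorphism of diagrams $\theta_B:B\to B'$ with the following property:

\vskip 2mm
\noindent $(*)$ If $s\in B$ and $T_s$ is long, then $\phi(\langle s\rangle)$ is conjugate to $\langle\theta_B(s)\rangle$. The same holds for $\phi^{-1}$ and $\theta_B^{-1}$.
\vskip 2mm

First let $B$ be $2$-connected. For $s\in B$, choose an essential circuit $c\subset B$ through $s$ and put $\theta_B(s)=\theta_c(s)$. Circuits which share an edge agree on it, so by Lemma \ref{joined} this does not depend on $c$. Thus $\theta_B$ is a map of graphs which sends each edge $e$ to $e'$. The maps $\theta_c^{-1}$ also agree on shared edges, and in the same way they define an inverse of $\theta_B$. By \eqref{conj}, the map $\theta_B$ preserves vertex labels and satisfies $(*)$.

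Next let $B$ be a bridge $e=\{s,t\}$. After a conjugation, $\phi$ restricts to an isomorphism $G_e\to G_{e'}$. Every vertex subgroup contained in $G_e$ is conjugate in $G_e$ to $\langle s\rangle$ or $\langle t\rangle$. By Lemma \ref{intrinsic}, $\phi$ matches those $G_e$-conjugacy classes of such subgroups which have long trees with the corresponding classes in $G_{e'}$. At least one class has long trees, because $s$ or $t$ has degree at least 2. If $m_e$ is odd there is only one class, and either bijection $e\to e'$ will do. If $m_e$ is even there are two classes, one for each endpoint, and we take the bijection which respects the matching. It preserves the label of at least one endpoint, and hence of both, by Lemma \ref{dihedral}c. In each case $(*)$ holds.

Let $s\in B_1$ and $t\in B_2$. We claim that $s$ and $t$ lie in the same odd class if and only if $\theta_{B_1}(s)$ and $\theta_{B_2}(t)$ do. If $B_1=B_2$, this holds because $\theta_{B_1}$ is an isomorphism of diagrams. If $B_1\neq B_2$ and $s,t$ lie in the same odd class, then this class contains a cut vertex. So $T_s$ and $T_t$ are long, and $(*)$ shows that $\langle\theta_{B_1}(s)\rangle$ and $\langle\theta_{B_2}(t)\rangle$ are conjugate. The converse follows by symmetry.

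We may therefore take the images of the base vertices of $\Gamma$ under the maps $\theta_B$ as base vertices for $\Gamma'$. These maps then combine to an isomorphism $\Gamma_0\to\Gamma'_0$. By Lemma \ref{normal}, $\Gamma$ and $\Gamma'$ are twist equivalent.
\end{proof}

The conjugating elements also give Theorem \ref{out}.

\begin{proof}
Let $\Gamma$ be $2$-connected. Let $\mathcal A\leq{\rm Aut}(G)$ consist of the automorphisms which preserve the conjugacy class of each $G_e$ and act trivially on the abelianization of $G$. The abelianization is finite, so $\mathcal A$ has finite index by Lemma \ref{intrinsic}. It contains the inner automorphisms and the Dehn twists.

Let $\phi\in\mathcal A$. Then $c'=c$ and $\theta_c$ is the identity for every essential circuit $c$. By \eqref{conj}, $\phi(s)=g_cs^kg_c^{-1}$ for $s\in c$ and some $k$. Since $s$ has order $p_s$ in the abelianization, we may take $k=1$. If $c$ and $d$ share the edge $e$, then $g_c^{-1}g_d$ lies in $G_e$ and commutes with both of its generators. So it lies in $Z(G_e)$.

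For each edge $e=\{s,t\}$, number the components $U_{e,1},\dots,U_{e,n_e}$ of $\Gamma\setminus\{s,t\}$. Each $U_{e,i}$ meets an essential circuit $c(e,i)$ through $e$. To see this, note that $U_{e,i}$ is adjacent to both $s$ and $t$, so some circuit has exactly one edge from $s$ to $U_{e,i}$. Hence some essential circuit has an odd number of such edges. Such a circuit passes from $U_{e,i}$ through $s$ to the complement of $U_{e,i}$, so it also passes through $t$. Having no chord, it contains $e$. Define
$$F:\mathcal A\to\prod_e Z(G_e)^{\,n_e-1},\qquad F(\phi)=\bigl(g_{c(e,1)}^{-1}\,g_{c(e,i)}\bigr)_{e,\ 2\leq i\leq n_e}.$$

If $\psi\in\mathcal A$ has conjugating elements $h_c$, then $\psi\phi$ has conjugating elements $\psi(g_c)h_c$. When $c$ and $d$ share the edge $e$, the automorphism $\psi$ acts on $G_e$ as conjugation by $h_c$. Therefore
$$\bigl(\psi(g_c)h_c\bigr)^{-1}\psi(g_d)h_d=h_c^{-1}\psi(g_c^{-1}g_d)h_d=(g_c^{-1}g_d)(h_c^{-1}h_d),$$
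and $F$ is a homomorphism.

Inner automorphisms lie in the kernel of $F$. Conversely, if $F(\phi)=1$, then Proposition \ref{component} gives $g_c=g_d$ whenever $c$ and $d$ share an edge. By Lemma \ref{joined} all the $g_c$ are equal, so $\phi$ is inner.

Finally, consider the Dehn twist which conjugates $U_{e,i}$ by $\omega\in Z(G_e)$, where $i\geq2$. It has $g_c=\omega$ if $c$ meets $U_{e,i}$, and $g_c=1$ otherwise. For an edge $f\neq e$, either all or none of the essential circuits through $f$ meet $U_{e,i}$. So the image of this Dehn twist under $F$ has entry $\omega$ in position $(e,i)$ and is trivial elsewhere. Thus $F$ is surjective, and $\mathcal A/{\rm Inn}(G)$ is generated by Dehn twists and has the stated form.
\end{proof}

\section{Free products}

It remains to prove Theorem \ref{main} for diagrams which are disconnected or have no edge. The group $G(\Gamma)$ is the free product of the groups of the components of $\Gamma$, and the following lemma shows that this is its Grushko decomposition.

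\begin{lemma}
If $\Gamma$ is connected, then $G(\Gamma)$ is freely indecomposable and is not infinite cyclic.
\end{lemma}

\begin{proof}
The group is nontrivial and is generated by torsion elements, so it is not infinite cyclic. If $\Gamma$ is a single vertex, the group is finite. Otherwise, let $G(\Gamma)$ act without inversions on a tree with trivial edge stabilizers. Each $G_e$ is finite, or is generated by torsion elements and has a central element of infinite order. The argument of Lemma \ref{intrinsic} shows that it fixes a vertex. A nontrivial element fixes at most one vertex, so if the edges $e$ and $f$ share an endpoint, then $G_e$ and $G_f$ fix the same vertex. Since $\Gamma$ is connected, this vertex is fixed by all of $G(\Gamma)$.
\end{proof}

Suppose now that $G(\Gamma)\cong G(\Gamma')$. By the uniqueness of the Grushko decomposition \cite{LS}, the components of $\Gamma$ can be matched with those of $\Gamma'$ so that matched components define isomorphic groups. An isolated vertex $s$ defines a cyclic group of order $p_s$, while a component with an edge defines a nonabelian group. So isolated vertices are matched with isolated vertices having the same labels. The other matched components are twist equivalent by Section 5. A twist of a component is a twist of the whole diagram, and this completes the proof of Theorem \ref{main}.

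\end{document}
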